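\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{Lem}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\dP}{{\mathbb P}}
\newcommand{\dA}{{\mathbb A}}
\newcommand{\dC}{{\mathbb C}}
\newcommand{\dQ}{{\mathbb Q}}
\newcommand{\dZ}{{\mathbb Z}}
\newcommand{\dF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Nodal Hypersurfaces satisfy Murphy's Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, up to smooth parameters, every singularity of finite type over $\dZ[\frac12]$ occurs on a Severi scheme of nodal surfaces in $\dP^3$, and likewise for nodal hypersurfaces in $\dP^n$ for each $n\ge3$. The examples lie in a family attached to a hyperplane arrangement. First, we prove that a deformation which keeps all the nodes carries the hyperplanes along, with their linear dependencies, and that there is no further obstruction. Then, we use lines on quadrics to build suitable arrangements with arbitrary deformation spaces. This yields everywhere non-reduced components over $\dC$, and nodal surfaces in characteristic $p>2$ whose nodes can be kept modulo a prescribed power of $p$ but no further.
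\end{abstract}

\maketitle

\section*{Introduction}

Let $V_n(d,\nu)$ be the Severi scheme of hypersurfaces of degree $d$ in $\dP^n$ which have $\nu$ nodes (ordinary double points) and no other singularities. The table lists the main known facts about its local structure over $\dC$ for curves and surfaces:
\begin{center}
\begin{tabular}{|c|c|c|l|l|}
\hline
$n$ & $d$ & $\nu$ & $V_n(d,\nu)$, if not empty, & see\\
\hline\hline
$2$ & any & any & is smooth of codimension $\nu$ & \cite{severi}\\
\hline
$3$ & $\le7$ & any & is smooth of codimension $\nu$ & \cite{dimca}\\
\hline
$3$ & $\ge8$ & $\le4d-5$ & is smooth of codimension $\nu$ & \cite{kloo}\\
\hline
$3$ & $\ge9$ & $4d-4$ & has singular points & \cite{kloo}\\
\hline
\end{tabular}
\end{center}
We prove, for each fixed $n\ge3$:
\begin{equation}\label{eqnMurphy}
\text{Every singularity of finite type over $\dZ[\tfrac12]$ occurs on some $V_n(d,\nu)$.}
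\end{equation}
Singularities are compared up to smooth parameters, so (\ref{eqnMurphy}) is Murphy's law in the sense of Vakil \cite{vakil}, away from the prime $2$. The precise statement is theorem \ref{thmMain}.

The deformation theory of nodal surfaces goes back to Burns and Wahl \cite{burnswahl}. When $V_n(d,\nu)$ is smooth is one of the basic questions listed by Catanese \cite[Question 1]{catanese}. The closest earlier work is that of Kloosterman \cite{kloo}. He studies the surfaces $f_1f_2+f_3^2f_4=0$ with $f_1$ linear, and finds among them singular points of the Severi variety as well as smooth components of excess dimension. For some of these families he leaves open whether they form non-reduced components. Vakil \cite{vakil} proved Murphy's law for plane curves with nodes and cusps. There the cusps cannot be avoided, by the first row of the table. In higher dimension, nodes turn out to be enough.

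Our construction uses tropes, i.e.\ planes which touch a surface along a curve. We take surfaces with many tropes, any three of which meet in a node, as do the faces of a Rosenhain tetrahedron of a Kummer quartic. A trope survives in every deformation that keeps its nodes. Hence four tropes through one node have to remain concurrent. The equations thus imposed on the planes are made arbitrary by a variant of Mn\"ev's universality theorem \cite{mnev}, whose version for schemes is due to Lafforgue \cite{lafforgue} and Lee and Vakil \cite{leevakil}. We cannot quote that theorem, because our construction allows at most four planes through a point and no three through a line. So we prove the variant we need. To pass from $\dP^3$ to $\dP^n$, we add $n-3$ squares to the equation.

\section{The Family}
\label{secFamily}

We begin with some conventions. All schemes are of finite type over $\dZ[\frac12]$, and $k$ is an algebraically closed field of characteristic $\ne2$. A pointed scheme is a scheme $Z$ with a point $z\in Z(k)$. We write $\sim$ for the equivalence relation generated by $(Z,z)\sim(Z',z')$ whenever a neighbourhood of $z$ has a smooth morphism to $Z'$ sending $z$ to $z'$.

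A \emph{test ring} is an Artinian local ring $(R,\fm)$ with residue field $k$. A \emph{small extension} is a quotient map $R\to R'=R/I$ of test rings with $\fm I=0$. Then $I$ is a $k$-vector space and $I^2=0$. Points with values in test rings are always assumed to reduce to the marked $k$-point. A morphism $Z\to Z'$ is smooth at $z$ if and only if, for every small extension, each $R'$-point of $Z$ can be lifted to an $R$-point over any given lift of its image in $Z'$. This is \cite[IV, 17.14.2]{ega}, after a flat local base change with residue field $k$ \cite[$0_{\rm III}$, 10.3.1]{ega}.

Fix $n\ge3$ and put $r:=n-3$. Let $S(R):=R[x_0,\dots,x_n]$, with graded pieces $S_d(R)$. The singular scheme of a form $F$ is cut out by $F$ and its partial derivatives. Over the open set of hypersurfaces with at most nodes, the universal singular scheme is finite and unramified. By definition, $V_n(d,\nu)$ is the locally closed subscheme of this open set over which it is locally free of rank $\nu$. Concretely, let $F\in S_d(R)$ reduce to a hypersurface with exactly $\nu$ nodes. Each node has at most one lift to an $R$-point of the singular scheme of $F$, and $F$ defines an $R$-point of $V_n(d,\nu)$ if and only if all the nodes have such a lift.

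Now let $L_1,\dots,L_m\in S_1(k)$ be linear forms, $m\ge4$. A \emph{circuit} is a set of four indices whose forms are linearly dependent. We call the arrangement $L=(L_1,\dots,L_m)$ \emph{admissible} if:
\begin{enumerate}
\item[(A1)] any three of the forms are linearly independent,
\item[(A2)] two different circuits have at most two indices in common,
\item[(A3)] a circuit with smallest index $i$ also contains $i+1$.
\end{enumerate}
We fix such an arrangement until the end of section \ref{secReduction}, and write
$$\Pi:=L_1\cdots L_m,\qquad H_i:=\{L_i=0\},\qquad H_{ij}:=H_i\cap H_j,\qquad\text{etc.}$$
Let $\cA$ be the scheme of $m$-tuples of linear forms such that, for each circuit of $L$, all $4\times4$ minors of the four corresponding forms vanish. For a point of $\cA(R)$, this means that each circuit $Q$ carries a relation $\sum_{i\in Q}\lambda_iL_i=0$ with units $\lambda_i\in R$. We use the same notation $L_i,\Pi,H_i$ over $R$.

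Choose $e\ge m$ and put $d:=2e$. Our family consists of the hypersurfaces
\begin{equation}\label{eqnF}
X:\quad F:=G+W_1^2+\dots+W_r^2=0,
\end{equation}
where $W=(W_1,\dots,W_r)\in S_e^r$ is arbitrary, and $G\in S_d$ satisfies
\begin{align}
G&=C_i^2 &&\text{on } H_i,\label{eqnTrope}\\
C_i+C_j&=0 &&\text{on } H_{ij},\ i\ne j,\label{eqnSign}
\end{align}
for some forms $C_i\in(S/(L_i))_e$. Let $\cT$ be the scheme over $\cA$ of all such tuples $(L,C,G,W)$. For surfaces there are no $W_j$, and (\ref{eqnTrope}) says that the $H_i$ are tropes. The sign in (\ref{eqnSign}) gives $C_i=-C_j=C_l=-C_i$ on $H_{ijl}$, so that
\begin{equation}\label{eqnTriple}
C_i=0\quad\text{on every } H_{ijl}.
\end{equation}

\begin{Lem}\label{lemGlue}
Let $L\in\cA(R)$. Forms $G_i$ of the same degree on the $H_i$ which agree on all $H_{ij}$ are the restrictions of one form on $\dP^n_R$. This form is unique modulo $\Pi$. If $R\to R'$ is a small extension, it can be chosen to lift any given solution over $R'$.
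\end{Lem}
\begin{proof}
By (A1), any three of the $L_i$ form a regular sequence. So a form on $H_j$ which is divisible by each of $L_1,\dots,L_{j-1}$ is divisible by their product. If $G$ restricts to $G_i$ for all $i<j$, we can therefore add a multiple of $L_1\cdots L_{j-1}$ to $G$ so that it also restricts to $G_j$. In the same way, a form which vanishes on all $H_i$ is divisible by $\Pi$. For the last claim, add a suitable multiple of $\Pi$.
\end{proof}

Let $M(R)\subset\bigoplus_iS(R)/(L_i)$ be the graded module of all solutions of (\ref{eqnSign}). It contains the following \emph{basic} elements, in which all components not mentioned are zero:
\begin{itemize}
\item $\sigma_i$ has $i$-th component $\Pi/L_i$.
\item $\sigma_{ij}$ has $i$-th component $\Pi/(L_iL_j)$ and $j$-th component $-\Pi/(L_iL_j)$.
\item For a circuit $Q=\{i,j,l,h\}$, put
$$u:=\lambda_iL_i+\lambda_jL_j=-\lambda_lL_l-\lambda_hL_h,\qquad \Pi_Q:=\prod_{a\notin Q}L_a.$$
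Then $\sigma_{ij|lh}$ has the component $u\Pi_Q$ at $i$ and $j$, and $-u\Pi_Q$ at $l$ and $h$.
\end{itemize}

\begin{Lem}\label{lemBasic}
For every $L\in\cA(R)$, the basic elements generate $M(R)$.
\end{Lem}
\begin{proof}
First let $R=k$. We allow any $m\ge1$ and use induction on $m$. For $m=1$ the element $\sigma_1$ generates. Let $m\ge2$ and $C\in M(k)$.

Fix $l\ge3$. By (\ref{eqnTriple}), the restriction of $C_1$ to $H_{1l}$ is divisible by each $L_a$ with $a\ne1,l$. Two of these forms $L_a,L_b$ are proportional on $H_{1l}$ exactly if $\{1,l,a,b\}$ is a circuit. By (A2) and (A3) there is at most one circuit containing $1$ and $l$, and it has the shape $\{1,2,l,h\}$. If there is none, then $C_1|_{H_{1l}}$ is divisible by $\Pi/(L_1L_l)$, the first component of $\sigma_{1l}$. Otherwise it is divisible by $\Pi/(L_1L_2L_l)$, which is the first component of $\sigma_{1h|2l}$ up to a non-zero constant. Both products vanish on $H_{1l'}$ for all $l'\ge3$ with $l'\ne l$.

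Treating one $l$ after the other, we can thus subtract multiples of basic elements until $C_1$ vanishes on all $H_{1l}$, $l\ge3$. Then $C_1$ is divisible by $\Pi/(L_1L_2)$, and subtracting a multiple of $\sigma_{12}$ gives $C_1=0$. Now (\ref{eqnSign}) shows $C_j=L_1C_j'$ for $j\ge2$. The $C_j'$ solve (\ref{eqnSign}) for $L_2,\dots,L_m$, an arrangement which again satisfies (A1)--(A3). Multiplication by $L_1$ turns its basic elements into basic elements for $L$. This proves the case $R=k$.

In general we use induction on the length of $R$. Let $R\to R/I$ be a small extension with $I\ne0$, and let $C\in M(R)$. After subtracting multiples of basic elements, $C$ vanishes modulo $I$. The coordinate rings of the $H_i$ and $H_{ij}$ are free over $R$. Hence $C\in I\otimes_kM(k)$, and the first part applies.
\end{proof}

\begin{Lem}\label{lemTA}
The morphism $\cT\to\cA$ is smooth at every $k$-point over $L$. The fibre $\cT_L$ over $L$ is an affine space.
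\end{Lem}
\begin{proof}
Consider a small extension, a point of $\cT(R')$, and a lift of its arrangement to $\cA(R)$. The basic elements lift, so $C$ lifts by lemma \ref{lemBasic}. The squares $C_i^2$ agree on the $H_{ij}$, so $G$ lifts by lemma \ref{lemGlue}. There is no condition on $W$. The same lemma shows that $\cT_L$ is an affine bundle over $M(k)_e\times S_e(k)^r$, with $G$ varying by $\Pi\cdot S_{d-m}(k)$.
\end{proof}

\section{The Nodes of the general Member}

In this section we work over $k$. We choose representatives of the $C_i$ in $S_e$ and write
\begin{equation}\label{eqnAi}
G=L_iA_i+C_i^2,\qquad Z_i:=\{L_i=A_i=C_i=W_1=\dots=W_r=0\}.
\end{equation}
The scheme $Z_i$ does not depend on the representative.

\begin{Lem}\label{lemNodes}
For a general point of $\cT_L$, we have:
\begin{enumerate}
\item The schemes $Z_i$ are finite and reduced, their union is $\Sing X$, and all these points are nodes.
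\item $H_{ijl}\cap\{W=0\}$ is a subscheme of $Z_i$. In particular, it is reduced.
\item $C_i,W_1,\dots,W_r$ restrict to a regular sequence on $H_{ij}$.
\item $W_1,\dots,W_r$ are linearly independent on any intersection of three or four of the hyperplanes.
\end{enumerate}
\end{Lem}
\begin{proof}
We first choose $(C,G)$. At a point outside $\{\Pi=0\}$, adding multiples of $\Pi$ changes the $1$-jet of $G$ arbitrarily. So a general $G$ has no singular point there. A point of $H_i$ is singular on $\{G=0\}$ if and only if $A_i$ and $C_i$ vanish at it. The quadratic part of $G$ is then $dL_i\,dA_i+(dC_i)^2$. It has rank $3$ if and only if $dL_i,dA_i,dC_i$ are independent. We call a singular point \emph{bad} if the rank is smaller.

We claim that for general $(C,G)$ the closed set of bad points has dimension $\le n-4$, which means that it is empty if $n=3$. Let $x$ be a point at which the vanishing $L_i$ span a space of dimension $c\ge1$. Such points form a set of dimension at most $n-c$. So it suffices to show, for $c=1,2,3$, that $x$ is bad only on a set of pairs $(C,G)$ of codimension $\ge4-c$.

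\emph{Case $c=1$, $x\in H_i$.} Multiples of $\sigma_i$ change the $1$-jet of $C_i$ on $H_i$ arbitrarily, since $e\ge m$. For fixed $C$, multiples of $\Pi$ do the same for $A_i$. At a bad point both forms vanish, and their differentials on $H_i$ are dependent. This has codimension $2+(n-2)\ge3$.

\emph{Case $c=2$, $x\in H_{ij}$.} There is a form $D$ equal to $C_i$ on $H_i$ and to $-C_j$ on $H_j$, and then $G=D^2+L_iL_jB$ for some form $B$. At a bad point we have $D(x)=0$, and in addition $B(x)=0$ or $d(D|_{H_{ij}})=0$ at $x$. Multiples of $\sigma_{ij}$ change the $1$-jet of $D|_{H_{ij}}$ arbitrarily. For fixed $C$, multiples of $\Pi$ change $B(x)$ arbitrarily. So the codimension is at least $2$.

\emph{Case $c=3$, $x\in H_{ijl}$.} Use $u=L_i$, $v=L_j$, $w=L_l$ as three of the affine coordinates at $x$. By (\ref{eqnSign}) and (\ref{eqnTriple}), the linear parts of $C_l,C_j,C_i$ at $x$ have the form
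$$\alpha u+\beta v,\qquad-\alpha u+\gamma w,\qquad-\beta v-\gamma w.$$
A polynomial of degree $\le2$ is determined by its restrictions to the three hyperplanes. Hence $G$ is singular at $x$, with quadratic part
$$\alpha^2u^2+\beta^2v^2+\gamma^2w^2+2\alpha\beta uv-2\alpha\gamma uw+2\beta\gamma vw.$$
Its determinant is $-4(\alpha\beta\gamma)^2$. It remains to see that $\alpha$, and by symmetry $\beta$ and $\gamma$, is a non-zero linear function of $C$. If only three hyperplanes contain $x$, a suitable multiple of $\sigma_{jl}$ has $\alpha\ne0$. Otherwise, by (A2), exactly four do. They form a circuit $\{i,j,l,h\}$, and a suitable multiple of $\sigma_{il|jh}$ has $\alpha\ne0$. This proves the claim.

Now we fix $(C,G)$ and choose $W$ general. Near a point where $W_j\ne0$, varying $W_j$ varies the $1$-jet of $F$ freely. So $X$ is smooth outside $\{W=0\}$. Hence $\Sing X=\Sing\{G=0\}\cap\{W=0\}$, which is the union of the $Z_i$. The $r$ equations $W=0$ avoid the bad points and all linear spaces $H_{ijlh}$ of codimension $4$, because these sets have dimension $\le r-1$. By Bertini's theorem, they cut the remaining part of $\{L_i=A_i=C_i=0\}$, which is smooth of dimension $r$, transversally. Thus the $n$ differentials $dL_i,dA_i,dC_i,dW_1,\dots,dW_r$ are independent at each point of $Z_i$. This gives (1).

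We saw that $G$ is singular along $H_{ijl}$. So $L_i$, $A_i$ and $C_i$ vanish there, and (2) follows. At a common zero of $C_i$ and $W$ on $H_{ij}$, the differential of $F$ vanishes on both $H_i$ and $H_j$. Such points are singular on $X$, hence finite in number. As $\dim H_{ij}=r+1$, this gives (3). Finally, $r$ forms with finitely many common zeros on a $\dP^r$, or with none on a $\dP^{r-1}$, are linearly independent. This gives (4).
\end{proof}

\section{Reduction to the Case of Hyperplane Arrangements}
\label{secReduction}

Fix a point of $\cT_L$ as in lemma \ref{lemNodes}, and let $\nu$ be the number of nodes of $X$. For every point of $\cT(R)$, the equations (\ref{eqnAi}) define schemes which are \'etale over $R$ and contained in the singular scheme of $F$. So all the nodes lift. This holds for all test rings, hence the ideal of $V_n(d,\nu)$ pulls back to zero in the local ring of $\cT$. Near our point, (\ref{eqnF}) therefore defines a morphism
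$$\cT\longrightarrow V_n(d,\nu).$$
We will show that it is smooth. Let $R\to R'=R/I$ be a small extension and $(L',C',G',W')\in\cT(R')$. Let $F\in S_d(R)$ be a lift of $F'=G'+\sum_j(W'_j)^2$ which lies in $V_n(d,\nu)$. We write $\langle\ ,\ \rangle$ for the standard bilinear form on vectors, and a bar for reduction modulo $\fm$. We identify $I\cdot S(R)$ with $I\otimes_kS(k)$.

\subsection{One Hyperplane}

The first step treats each index separately. For complex surfaces, it amounts to Kloosterman's observation \cite{kloo} that the general surfaces $LA+C^2=0$ form a smooth part of the Severi scheme.

\begin{Lem}\label{lemOne}
For each $i$, the decomposition $F'=L_i'A_i'+\langle v_i',v_i'\rangle$ with $v_i'=(C_i',W')$ lifts to a decomposition over $R$:
$$F=L_iA_i+\langle v_i,v_i\rangle,\qquad v_i=(C_i,W^{(i)})\in S_e(R)^{r+1}.$$
The form $L_i$ vanishes on the lifts of the nodes in $Z_i$.
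\end{Lem}
\begin{proof}
Choose arbitrary lifts $L_i,A_i,v_i$, and put $\delta:=F-L_iA_i-\langle v_i,v_i\rangle\in I\otimes S_d(k)$. Let $x\in Z_i$, and let $x_R$ be its lift to the singular scheme of $F$. By uniqueness, $x_R$ reduces modulo $I$ to a solution of $L_i'=A_i'=v_i'=0$. So the values of $L_i,A_i,v_i$ at $x_R$ lie in $I$. Since $I^2=0$ and $F(x_R)=0$, we get $\delta(x)=0$.

The set $Z_i$ is a reduced complete intersection, so its homogeneous ideal is generated by $\bar L_i$, $\bar A_i$ and the entries of $\bar v_i$. Therefore
$$\delta=\bar L_i\,\delta_A+\bar A_i\,\delta_L+2\langle\bar v_i,\delta_v\rangle,$$
where $\delta_A,\delta_L,\delta_v$ have coefficients in $I$ and degrees $d-1,1,e$. Adding them to $A_i,L_i,v_i$ gives the decomposition. The solutions of $L_i=A_i=v_i=0$ are then singular points of $F$, so they are the lifts of the nodes in $Z_i$.
\end{proof}

\subsection{All Hyperplanes}

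Next we make the $m$ decompositions fit together.

\begin{Lem}\label{lemTV}
The morphism $\cT\to V_n(d,\nu)$ is smooth at the chosen point. Consequently, $(V_n(d,\nu),[X])\sim(\cA,L)$.
\end{Lem}
\begin{proof}
We start from the decompositions of lemma \ref{lemOne} and construct a point of $\cT(R)$ over $F$ which lifts $(L',C',G',W')$.

\emph{Step 1: The circuits persist.} Let $Q$ be a circuit. Lift the coefficients of its relation from $R'$ to $R$, so that $\rho:=\sum_{i\in Q}\lambda_iL_i\in I\otimes S_1(k)$. Over $k$, the four hyperplanes meet in a linear space $T\cong\dP^r$. By lemma \ref{lemNodes}(2), the points of $T\cap\{\bar W=0\}$ lie in $Z_i$ for all $i\in Q$. All four forms $L_i$ vanish on their lifts, and so $\rho$ vanishes at these points. They form a reduced complete intersection of forms of degree $e\ge2$ in $T$, and hence span $T$. Thus $\rho$ is a combination of the $\bar L_i$, $i\in Q$, with coefficients in $I$. Correcting the $\lambda_i$ gives $\rho=0$.

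So the $L_i$ define a point of $\cA(R)$. In particular, the coordinate ring of any intersection of at most four of the $H_i$ is a polynomial ring over $R$.

\emph{Step 2: Comparison on $H_{ij}$.} On $H_{ij}$, both $v_i$ and $(-C_j,W^{(j)})$ have square $F$, and they agree modulo $I$. Their difference $\epsilon$ therefore satisfies $\langle\bar v_i,\epsilon\rangle=0$. By lemma \ref{lemNodes}(3), the syzygies of $\bar v_i$ are generated by the Koszul relations. As all entries have degree $e$, we get $\epsilon=a\bar v_i$ for a constant skew-symmetric matrix $a$ with entries in $I$. In components, there are a vector $b_{ij}\in I^r$ and a skew-symmetric $r\times r$ matrix $\omega_{ij}$ over $I$ with
\begin{equation}\label{eqnCompare}
C_i+C_j=\langle b_{ij},\bar W\rangle,\qquad W^{(i)}-W^{(j)}=\omega_{ij}\bar W-b_{ij}\bar C_i\qquad\text{on }H_{ij}.
\end{equation}
For $n=3$ the vectors $W^{(i)}$ and $b_{ij}$ are empty, and the proof is complete. Let $n\ge4$.

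\emph{Step 3: Removing the $b_{ij}$.} On $H_{ijl}$ we have
$$2C_i=(C_i+C_j)+(C_i+C_l)-(C_j+C_l).$$
Hence $C_i=\langle\beta_{i;jl},\bar W\rangle$ there, for some $\beta_{i;jl}\in I^r$. Restricting further to $H_{ijlh}$ and using lemma \ref{lemNodes}(4), we find $\beta_{i;jl}=\beta_{i;jh}$. So $\beta_i:=\beta_{i;jl}$ does not depend on the pair $\{j,l\}$. We replace $v_i$ by
$$\big(C_i-\langle\beta_i,\bar W\rangle,\ W^{(i)}+\beta_i\bar C_i\big).$$
This changes neither $\langle v_i,v_i\rangle$ nor $v_i$ modulo $I$, so step 2 applies to the new vectors. Now $C_i$ vanishes on all $H_{ijl}$. Restricting the first equation of (\ref{eqnCompare}) to $H_{ijl}$ gives $b_{ij}=0$. Thus (\ref{eqnSign}) holds.

\emph{Step 4: Removing the $\omega_{ij}$.} Put $\omega_{11}:=0$. For distinct $i,j\ne1$, restricting the second equation of (\ref{eqnCompare}) to $H_{1ij}$ gives $\omega_{ij}=\omega_{i1}-\omega_{j1}$, again by lemma \ref{lemNodes}(4). We replace $W^{(i)}$ by $W^{(i)}-\omega_{i1}\bar W$. This keeps $\langle v_i,v_i\rangle$, since $\omega_{i1}$ is skew-symmetric. Now the $W^{(i)}$ agree on all $H_{ij}$. By lemma \ref{lemGlue}, there is a lift $W\in S_e(R)^r$ of $W'$ which equals $W^{(i)}$ on $H_i$ for each $i$. Then $G:=F-\langle W,W\rangle$ lifts $G'$ and satisfies (\ref{eqnTrope}).

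This proves smoothness. The second statement follows with lemma \ref{lemTA}.
\end{proof}

\section{Finding Arrangements with a prescribed Singularity}

It remains to realize a given pointed scheme $(Z,z)$ as $(\cA,L)$ for an admissible arrangement. We translate the equations of $Z$ first into equalities of cross ratios, then into incidences of lines, and finally into circuits.

\subsection{Cross Ratios}

A \emph{cross ratio system} is a finite set $\Omega$ with a non-empty finite list of \emph{relations}. Each relation is a pair $(\alpha,\beta)$ of injective maps $\{1,2,3,4\}\to\Omega$, and we require every element of $\Omega$ to occur in some relation. The system defines the scheme $Y$ of tuples $(t_\omega)_{\omega\in\Omega}$ of pairwise distinct points of $\dP^1$ such that, for each relation, the quadruples $(t_{\alpha(i)})$ and $(t_{\beta(i)})$ have the same cross ratio.

The next lemma is a form of von Staudt's algebra of throws. As in \cite{lafforgue, leevakil}, auxiliary free variables keep the points apart.

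\begin{Lem}\label{lemCross}
For every pointed scheme $(Z,z)$, there are a cross ratio system and a point $y\in Y(k)$ with $(Y,y)\sim(Z,z)$.
\end{Lem}
\begin{proof}
We may assume that $Z$ is affine, given by a non-empty list of non-zero integer polynomials in variables $z_1,\dots,z_a$. Substitute $z_i=u_i-v_i-w_i$. Each equation then reads
$$\pm\mu_1\pm\dots\pm\mu_s=0,$$
with monomials $\mu_j$ in the $u_i,v_i,w_i$, repetitions being allowed. Let $\Omega$ contain the symbols $\infty$ and $0$, and all monomials up to a degree large enough for these equations, including $1$. For each monomial of degree $\ge2$, we impose one equation writing it as a product of two monomials of positive degree.

For each equation of $Z$, we add to $\Omega$ new variables $\rho_1,\dots,\rho_s$ and $\tau_j$, $j\in\dZ/3s$. We replace the equation by the conditions that the $3s$ differences $\tau_{j+1}-\tau_j$ are, in this order,
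\begin{equation}\label{eqnSteps}
\rho_1,\ \pm\mu_1,\ \rho_2,\ \pm\mu_2,\ \dots,\ \rho_s,\ \pm\mu_s,\ -\rho_1,\ \dots,\ -\rho_s.
\end{equation}
All these conditions together define $Z\times\dA^b$. The free coordinates are the $v_i$, the $w_i$, the $\rho_j$, and one $\tau_1$ for each equation.

We claim that the elements of $\Omega\setminus\{\infty\}$ are pairwise different polynomial functions on $\{z\}\times\dA^b$. On this space the $u_i,v_i,w_i$ are pairwise non-proportional polynomials of degree one. So the monomials are non-zero and pairwise different, by unique factorization. The only other coincidence to exclude is $\tau_j=\tau_{j'}$ for two variables from the same equation. It would split the cyclic sequence (\ref{eqnSteps}) into two non-empty arcs with sum zero. Each arc would contain $\rho_i$ if and only if it contains $-\rho_i$. These terms occur in the cyclic order $\rho_1,\dots,\rho_s,-\rho_1,\dots,-\rho_s$, so one of the arcs would contain none of them. That arc would be a single term $\pm\mu_i$, which is not zero. This proves the claim. Hence $\Omega$ takes pairwise different values at a general point of $\{z\}\times\dA^b$.

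Each of our conditions has the form $c=a+b$ or $c=ab$. For quadruples of distinct points, over any local ring, we have:
\begin{align*}
c=a+b&\iff(\infty,0,a,b)\text{ and }(\infty,c,b,a)\text{ are projectively equivalent},\\
c=ab&\iff(\infty,0,1,a)\text{ and }(\infty,0,b,c)\text{ are projectively equivalent}.
\end{align*}
With these relations, $Y$ is the product of $\mathrm{PGL}_2$ with an open subset of $Z\times\dA^b$ which meets $\{z\}\times\dA^b$. Forgetting the elements of $\Omega$ that occur in no relation is a smooth morphism.
\end{proof}

\subsection{Lines}

We describe a line in $\dP^3$ by the $2$-dimensional space of linear forms vanishing on it, or \emph{$2$-space} for short. Two lines meet if and only if their $2$-spaces do, i.e.\ have a non-zero common element. Three lines have no common point if and only if their $2$-spaces span $k^4$.

Let $E=(E_1,\dots,E_N)$ be distinct $2$-spaces in $k^4$, and regard $k^4$ as a subspace of $S_1(k)$. Let $\cL\subset\mathrm{Gr}(2,S_1)^N$ be defined by the vanishing of the $4\times4$ minors of $E_a\oplus E_b\to S_1$, for all pairs $a,b$ such that the given spaces meet. For a point of $\cL(R)$ and such a pair, some $3\times3$ minor is a unit. So the condition says that $E_a\cap E_b$ is a free direct summand of rank one.

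We transport cross ratios from one line to another along the rulings of a quadric, as in Steiner's generation of quadrics.

\begin{Lem}\label{lemLines}
For every cross ratio system and every $y\in Y(k)$, there are distinct $2$-spaces $E_1,\dots,E_N\subset k^4$, any three of which span $k^4$, such that $(\cL,E)\sim(Y,y)$ for all $n\ge3$.
\end{Lem}
\begin{proof}
Form a directed graph with a base vertex $o$ and, for each relation, a cycle of length four through $o$ with three new vertices. The graph has no multiple edges and no triangles. Attach a copy $U_f$ of $k^2$ to each vertex $f$, and view the $y_\omega$ as points of $\dP(U_o)$. For each edge $\lambda:f\to g$, choose an isomorphism $\psi_\lambda:U_f\to U_g$. We do this so that the composition around the cycle of $(\alpha,\beta)$ maps $y_{\alpha(i)}$ to $y_{\beta(i)}$ for $i=1,\dots,4$. Transporting the $y_{\alpha(i)}$ along the cycle gives four points $p_{\lambda,i}\in\dP(U_f)$ for each edge $\lambda:f\to g$. In $U:=\bigoplus_fU_f$, consider the following $2$-spaces:
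\begin{itemize}
\item the \emph{axes} $U_f$,
\item the \emph{rungs} $p_{\lambda,i}\oplus\psi_\lambda(p_{\lambda,i})$, four for each edge,
\item the \emph{diagonals}, i.e.\ the graphs of the $\psi_\lambda$.
\end{itemize}
Two different edges share at most one vertex. Hence the pairs that meet are exactly: a rung and one of the two axes of its edge; a rung and the diagonal of its edge; two rungs containing the same point of the same axis.

Any three of these spaces span at least four dimensions. Indeed, otherwise they meet pairwise. None of them is then a diagonal, because the rungs of one edge are disjoint, and at most one is an axis. An axis and two rungs meeting it and each other span four dimensions, since the other ends of the rungs lie in different summands. Three pairwise meeting rungs belong to three edges with a common vertex, as there are no triangles. They also span at least four dimensions.

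So a general linear map $\pi:U\to k^4$ is injective on the sum of any two of our spaces and surjective on the sum of any three. We take their images as $E_1,\dots,E_N$. The same pairs meet as in $U$.

Let $\tilde Y$ be the scheme of triples $(t,\psi,\pi)$. Here $t\in Y$, the map $\pi:U\to S_1$ is linear, and the $\psi_\lambda\in\mathrm{GL}_2$ satisfy the above condition with $t$ in place of $y$. The projection $\tilde Y\to Y$ is smooth: $\pi$ and three of the $\psi_\lambda$ in each cycle are free, and the fourth is determined up to a scalar. Near our point, the construction defines a morphism $\tilde Y\to\cL$. To prove that this is smooth too, it suffices to show that a point of $\cL(R)$, together with bases of its axes, comes from exactly one point of $\tilde Y(R)$.

The bases of the axes determine $\pi$. A rung of the edge $f\to g$ meets both axes. So it equals $\pi(p\oplus q)$ for unique $R$-points $p$ of $\dP(U_f)$ and $q$ of $\dP(U_g)$. Let $\pi(p\oplus q)$ and $\pi(p'\oplus q')$ be two rungs which are required to meet, with $p,p'$ on the same axis $U_f$. The sum of $\pi(U_f)$, $\pi(q)$ and $\pi(q')$ is a direct summand of rank four. Therefore the minors vanish if and only if $p=p'$. In this way the rungs determine points $t_\omega$ of $\dP(U_o)$, and four points on each of the other axes.

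The diagonal of $\lambda:f\to g$ meets two disjoint rungs of $\lambda$. So it lies in $\pi(U_f\oplus U_g)$, and it is the image of the graph of a unique isomorphism $\psi_\lambda$. It meets the rung $\pi(p\oplus q)$ if and only if $\psi_\lambda(p)=q$. Thus the composition around the cycle of $(\alpha,\beta)$ maps $t_{\alpha(i)}$ to $t_{\beta(i)}$. In particular $t\in Y(R)$, and $(t,\psi,\pi)$ is the required point.
\end{proof}

\subsection{Planes}

Finally, we replace each line by two general planes through it.

\begin{Lem}\label{lemPlanes}
Let $E$ be as in lemma \ref{lemLines}, and let $L_{2a-1},L_{2a}$ be a general basis of $E_a$, for $a=1,\dots,N$. Then $L$ is admissible, and $(\cA,L)\sim(\cL,E)$.
\end{Lem}
\begin{proof}
By Rado's theorem \cite{rado}, a finite list of subspaces has linearly independent representatives if and only if any $j$ members of the list span at least $j$ dimensions, for all $j$. General representatives are then independent. Two different $E_a$ span at least three dimensions, and three span four. Hence any three of the $L_i$ are independent, and the circuits are exactly the sets $\{2a-1,2a,2b-1,2b\}$ for which $E_a$ and $E_b$ meet. This gives (A1)--(A3). Near $L$, the scheme $\cA$ is the $\mathrm{GL}_2^N$-torsor over $\cL$ of bases of the $E_a$.
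\end{proof}

\section{The Singularities of the Severi Scheme}

Putting the two halves together, we obtain (\ref{eqnMurphy}) in the following form:

\begin{Thm}[Murphy's Law]\label{thmMain}
Let $Z$ be a scheme of finite type over $\dZ[\frac12]$, and let $z\in Z(k)$ for an algebraically closed field $k$. There is an integer $m$ with the following property. For every $n\ge3$ and every even $d\ge2m$, there is a hypersurface $X\subset\dP^n_k$ of degree $d$ with
$$\nu\le m(d-1)(d/2)^{n-2}$$
nodes and no other singularities, such that
$$(V_n(d,\nu),[X])\sim(Z,z).$$
\end{Thm}
\begin{proof}
Lemmas \ref{lemCross}, \ref{lemLines} and \ref{lemPlanes} give an admissible arrangement of $m$ linear forms in four variables such that $(\cA,L)\sim(Z,z)$ for every $n\ge3$. Let $X$ be a general member of the family (\ref{eqnF}) with $e=d/2\ge m$. By lemma \ref{lemNodes}, its singularities are nodes, and they form the union of the $m$ sets $Z_i$. Each $Z_i$ has $(d-1)e^{n-2}$ points. By lemma \ref{lemTV}, $(V_n(d,\nu),[X])\sim(\cA,L)$.
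\end{proof}

\section{Concluding Remarks}

A smooth morphism of complex analytic germs is a projection with a smooth fibre. So the theorem for $k=\dC$ gives:

\begin{Cor}
Let $n\ge3$, let $Z$ be of finite type over $\dQ$, and let $z\in Z(\dC)$. For all large even $d$, the analytic germ $(Z,z)$ is isomorphic, up to smooth factors, to a germ of some complex Severi scheme $V_n(d,\nu)$. In particular, for all large even $d$ some $V_n(d,\nu)$ has an everywhere non-reduced irreducible component.
\end{Cor}

For the last statement, take $Z=\Spec\dQ[t]/(t^2)$. Smooth morphisms commute with passing to the reduced structure. Hence every reduced singularity defined over $\dQ$ also occurs on the Severi varieties considered as reduced varieties, as they are in \cite{catanese}.

In positive characteristic, take $Z=\Spec\dZ/p^s$. Our equivalence preserves the vanishing of $p^s$ in the local ring, and the existence of a lift of the marked point to a given test ring. We obtain:

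\begin{Cor}
Let $n\ge3$, let $p$ be an odd prime, and let $s\ge1$. For all large even $d$, there is a nodal hypersurface of degree $d$ in $\dP^n$ over $\overline{\dF}_p$ which lifts, with all its nodes, to the Witt vectors of length $s$, but to no test ring in which $p^s\ne0$. In particular, it cannot be lifted with all its nodes to characteristic zero.
\end{Cor}

These examples need comparatively few nodes. For a fixed singularity, $\nu$ grows at most like $d^{n-1}$, whereas the space of all hypersurfaces has dimension about $d^n/n!$.

Two cases are not covered by our method. The equation (\ref{eqnTrope}) requires an even degree, and we do not know if odd degrees alone already show all singularities. In characteristic $2$, the sign in (\ref{eqnSign}) disappears and the proof of lemma \ref{lemOne} fails, so we make no claim there.

\begin{thebibliography}{99}

\bibitem{burnswahl}
D.~M.~Burns and J.~M.~Wahl, \emph{Local contributions to global deformations of surfaces}, Invent. Math. \textbf{26} (1974), 67--88.

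\bibitem{catanese}
F.~Catanese, with Y.~Cho, S.~Coughlan, D.~Frapporti, M.~Kiermaier, S.~Kurz and A.~Verra, \emph{Varieties of nodal surfaces, coding theory and discriminants of cubic hypersurfaces}, arXiv:2206.05492.

\bibitem{dimca}
A.~Dimca, \emph{On the syzygies and Hodge theory of nodal hypersurfaces}, Ann. Univ. Ferrara \textbf{63} (2017), 87--101.

\bibitem{ega}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, IV}, Publ. Math. IH\'ES \textbf{11} (1961) and \textbf{32} (1967).

\bibitem{kloo}
R.~Kloosterman, \emph{Nodal surfaces with obstructed deformations}, arXiv:1612.06726.

\bibitem{lafforgue}
L.~Lafforgue, \emph{Chirurgie des grassmanniennes}, CRM Monograph Series 19, Amer. Math. Soc., 2003.

\bibitem{leevakil}
S.~H.~Lee and R.~Vakil, \emph{Mn\"ev--Sturmfels universality for schemes}, A Celebration of Algebraic Geometry, Clay Math. Proc. 18, 2013, 457--468.

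\bibitem{mnev}
N.~E.~Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Topology and Geometry, Rohlin Seminar, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem{rado}
R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. \textbf{13} (1942), 83--89.

\bibitem{severi}
F.~Severi, \emph{Vorlesungen \"uber algebraische Geometrie}, Anhang F, Teubner, Leipzig, 1921.

\bibitem{vakil}
R.~Vakil, \emph{Murphy's law in algebraic geometry: Badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\end{thebibliography}

\end{document}
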